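\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZT}{\mathbb{Z}_2}
\newcommand{\ZH}{\mathbb{Z}_3}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Nondegenerate $\ZT$ harmonic 1-forms with $\ZH$ symmetry]
{Nondegenerate $\ZT$ harmonic 1-forms with $\ZH$ symmetry via an explicit family of metrics}
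\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of He's theorem that a $\ZH$ symmetric cohomology class is represented by a bounded $\ZT$ harmonic 1-form, which over a 3-manifold is nondegenerate for a generic invariant metric. Boundedness follows from a Hardy inequality. For nondegeneracy we write down a two-parameter family of metrics along which the harmonic form is an affine function of the parameters. The degenerate parameters then lie on a $C^1$ curve in the plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multivalued harmonic 1-forms}
Let $(M,g)$ be a closed connected oriented Riemannian $n$-manifold and let $L\subset M$ be a nonempty closed oriented submanifold of codimension 2. Let $\MI$ be a flat real line bundle over $M\setminus L$ with monodromy $-1$ around the meridians of $L$. A \emph{multivalued harmonic 1-form} is an $\MI$ valued 1-form $v\in L^2$ with $dv=d\star_gv=0$. The nonzero bounded ones are the \emph{$\ZT$ harmonic 1-forms}, which appear in Taubes' compactness theorem \cite{Taubes}. The bundle $\MI$ determines a double branched covering $p:\tM\to M$ with involution $\sigma$, and $p^*v$ has a class in $H^1_-(\tM;\RR)$, the $-1$ eigenspace of $\sigma^*$.

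\subsection{The leading coefficient}
Let $N$ be the normal bundle of $L$. Take Fermi coordinates $(z,t)$, with $z=re^{i\theta}$ normal to $L$ and $t$ along $L$. Near $L$, a $\ZT$ harmonic 1-form is the differential of a section $u$ of $\MI$. Donaldson \cite{Donaldson} showed that $u=\Re(B(t)z^{3/2})+o(r^{3/2})$ for a section $B$ of $N^{-3/2}$, and the form is called \emph{nondegenerate} if $B$ has no zeros. Thus
\begin{equation}\label{eq_B}
B(t)=\lim_{r\to0}h(r,t),\qquad h(r,t):=\frac1\pi\int_0^{2\pi}u\,z^{-3/2}\,d\theta .
\end{equation}
We take \eqref{eq_B} as the definition of $B$ and will prove directly that the limit exists. The expansion plays no further role.

\subsection{Main result}
\begin{definition}[\cite{He}]
Let $\chi\in H^1_-(\tM;\RR)$. The triple $(\tM,M,\chi)$ is \emph{$\ZH$ symmetric} if $L$ is the fixed set of a diffeomorphism $\tau$ of $M$ with $\tau^3=\Id$, and $\tau$ lifts to a map $\ttau$ of $\tM$ that commutes with $\sigma$ and fixes $\chi$.
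\end{definition}

The following is the main theorem of \cite{He}.

\begin{theorem}\label{thm_main}
Let $(\tM,M,\chi)$ be a $\ZH$ symmetric triple.
\begin{itemize}
\item[(i)] For each smooth $\tau$-invariant metric $g$, there is a bounded multivalued harmonic 1-form $v_g$ with $[p^*v_g]=\chi$.
\item[(ii)] If $n=3$ and $\chi\neq0$, the metrics for which $v_g$ is nondegenerate form an open dense subset of the smooth $\tau$-invariant metrics, in the $C^\infty$ topology.
\end{itemize}
\end{theorem}

The condition $\chi\ne0$ is implicit in \cite{He}, since the zero class gives $v_g=0$. We assume it from now on.

The proof in \cite{He} obtains (i) from Hodge theory for Lipschitz metrics and Donaldson's expansion. For (ii), it differentiates $B$ with respect to the metric, expresses the derivative through the singular Green function, uses the asymptotics of that function, and applies the Sard--Smale theorem. We use none of these tools. We perturb the form first, to $v+s_1dw_1+s_2dw_2$, and then make it harmonic by an algebraic change of the metric away from $L$. The new coefficient is exactly $B+s_1B(w_1)+s_2B(w_2)$, so no linearization is needed.

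Apart from textbook facts, chiefly the interior elliptic estimates and Sobolev inequalities of \cite[Chapters 6, 7, 9]{GT}, we quote one result. It is Aronszajn's theorem \cite{Aronszajn}: a harmonic function on a connected smooth Riemannian manifold which vanishes to infinite order at a point is zero.

Several ideas come from earlier work. The use of $\ZH$ symmetry to remove the lowest angular mode is from \cite{TaubesWu,He}, and unique continuation is also used in \cite{He}. Choosing the metric after the form is Calabi's method \cite{Calabi}, developed for $\ZT$ harmonic 1-forms in \cite{CHY,ChenHe}. The work closest to our proof of (ii) is that of He and Salm \cite{HeSalm}. They prescribe the variation of $B$ by solving algebraically for the variation of the metric, assuming that the form has no zeros in a punctured neighborhood of $L$, and conclude by a Nash--Moser argument. We cannot make this assumption, and Lemma \ref{lem_approx} takes its place. The weighted identity in Proposition \ref{prop_bound} is Agmon's \cite{Agmon}. Reading a Fourier mode as a function in a higher dimension, as in Proposition \ref{prop_B}, is a classical device \cite{Weinstein}; see \cite[Section 2]{Donaldson} and \cite[Section 2]{Sun} for other treatments of these modes.

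\section{Existence and nondegeneracy}

All metrics are smooth and $\tau$-invariant, $r$ is the distance to $L$, and $\Delta=d^*d$. The constants in Sections \ref{sec_exist} and \ref{sec_B} are uniform for $g$ in a small $C^\infty$ neighborhood of any given metric. We fix a smooth cut-off $\eta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and is supported in $[0,1)$.

\subsection{Existence of bounded harmonic 1-forms}\label{sec_exist}
The manifold $Y=p^{-1}(M\setminus L)$ is connected. We call a function or form $a$ on $Y$ \emph{symmetric} if $\sigma^*a=-a$ and $\ttau^*a=a$, and regard it as an $\MI$ valued object on $M\setminus L$.

The map $\ttau^3$ is $\Id$ or $\sigma$, and it fixes $\chi\ne0$, so $\ttau^3=\Id$. In Fermi coordinates $\tau$ rotates $z$ by $\pm2\pi/3$. On $Y$, where $\theta\in\RR/4\pi\mathbb{Z}$, the maps $\sigma$ and $\ttau$ therefore shift $\theta$ by $2\pi$ and $\mp4\pi/3$. Hence a symmetric function satisfies $\phi(\theta+2\pi/3)=-\phi(\theta)$. Its frequencies lie in $\frac32+3\mathbb{Z}$, so on each normal circle
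\begin{equation}\label{eq_circle}
\int(\pa_\theta\phi)^2\,d\theta\ \ge\ \frac94\int\phi^2\,d\theta .
\end{equation}

Let $H$ be the space of symmetric $\phi\in W^{1,2}_{\mathrm{loc}}(Y)$ with $d\phi\in L^2$. It does not depend on $g$. Using \eqref{eq_circle} in a tube around $L$, and the Poincar\'e inequality outside it (odd functions have mean zero), we get
\begin{equation}\label{eq_poincare}
\|\phi/r\|_{L^2}\le C\|d\phi\|_{L^2},\qquad\phi\in H.
\end{equation}
So $H$ is a Hilbert space with norm $\|d\phi\|_{L^2}$. By \eqref{eq_poincare}, $\eta(r/\ep)\phi\to0$ in $H$ as $\ep\to0$. Thus smooth functions with compact support in $Y$ are dense in $H$, and we may integrate by parts without boundary terms. For smooth symmetric $f,X\in L^2$, the Riesz theorem now gives unique solutions $w\in H$ of
\begin{equation}\label{eq_solve}
\begin{aligned}
\Delta w&=f, &&\text{with }\|dw\|_{L^2}\le C\|f\|_{L^2},\\
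\Delta w&=d^*X, &&\text{with }\|dw\|_{L^2}\le\|X\|_{L^2}.
\end{aligned}
\end{equation}
These solutions are smooth on $Y$.

By averaging, represent $\chi$ by a symmetric closed form $\alpha$ on $\tM$. An invariant tube around $p^{-1}(L)$ retracts onto the fixed set of $\sigma$, so there $\alpha=d\phi$ with $\phi$ symmetric. Subtracting the differential of a cut-off of $\phi$, we may assume $\alpha=0$ near $L$. Define
\[
v_g=\alpha+du_g,\qquad\text{where } u_g\in H,\quad\Delta u_g=-d^*\alpha .
\]
This is the unique harmonic form in $\alpha+dH$, and it represents $\chi$. (It is in fact the only $L^2$ harmonic representative: the argument above applies to all odd functions, with $\frac14$ in place of $\frac94$.) It remains to bound it.

\begin{lemma}\label{lem_hardy}
Let $\rho$ be the distance to a point $l\in L$. There is $\delta>0$, independent of $l$, such that every $\phi\in H$ supported in $\{\rho<\delta\}$ satisfies
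\[
\int|d\phi|^2\ \ge\ \Big(\frac{n^2}4+1\Big)\int\frac{\phi^2}{\rho^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth and vanishes near $L$. Suppose first that $g$ is Euclidean, so $\rho^2=r^2+|t|^2$. The vector field $Z=\frac n2\nabla\log\rho-\nabla\log r$ is orthogonal to $\pa_\theta$ and satisfies $\operatorname{div}Z-|Z|^2=\frac{n^2}{4\rho^2}-\frac1{r^2}$. Integrate the inequality $|\nabla\phi+\phi Z|^2\ge r^{-2}(\pa_\theta\phi)^2$. By \eqref{eq_circle} and $r\le\rho$,
\[
\int|d\phi|^2\ \ge\ \int\Big(\frac{n^2}{4\rho^2}-\frac1{r^2}+\frac9{4r^2}\Big)\phi^2\ \ge\ \Big(\frac{n^2}4+\frac54\Big)\int\frac{\phi^2}{\rho^2}.
\]
In general, use Fermi coordinates in which $g$ is Euclidean at $l$. Each integral changes by a factor $1+O(\delta)$, which is absorbed in passing from $\frac54$ to $1$.
\end{proof}

For smooth $u\in H$ and a neighborhood $U$ of $L$, we write
\[
[u]_U=\|du\|_{L^2}+\sup_{U\setminus L}|d\Delta u| .
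\]

\begin{proposition}\label{prop_bound}
On a tube around $L$ that is independent of $u$,
\[
|u|+r|du|+r^2|\nabla^2u|\le C_U[u]_U\,r .
\]
\end{proposition}

\begin{proof}
We may assume $[u]_U=1$. The function $f=\Delta u$ changes sign on each small normal circle, so $|f|\le Cr$ near $L$. Take $l,\rho,\delta$ as in Lemma \ref{lem_hardy}, with $\{r\le\delta\}\subset U$. For $\ep<\delta/2$, put
\[
\psi=\eta(\rho/\delta)\max(\rho,\ep)^{-n/2},\qquad J=\|\psi u/\rho\|_{L^2}.
\]
Then $J$ is finite by \eqref{eq_poincare}, and $|d\psi|^2\le\frac{n^2}4\psi^2/\rho^2+C$. Apply Lemma \ref{lem_hardy} to $\psi u$, and test $\Delta u=f$ against $\psi^2u$:
\[
\Big(\frac{n^2}4+1\Big)J^2\le\int|d(\psi u)|^2=\int u^2|d\psi|^2+\int\psi^2uf\le\frac{n^2}4J^2+C+J\|\rho\psi f\|_{L^2}.
\]
As $\rho\psi\le\rho^{1-n/2}\in L^2$, we get $J\le C$, independently of $\ep$ and $l$. In particular,
\[
\int_{\rho<\ep}u^2\le C\ep^{n+2}.
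\]
Given $x$ near $L$, let $l$ be its nearest point on $L$ and take $\ep=2r(x)$. The ball of radius $\ep/4$ about $x$ misses $L$ and lies in $\{\rho<\ep\}$, so the mean of $u^2$ over it is $O(\ep^2)$. The interior Schauder estimate on this ball, rescaled to unit size, gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (i)]
Choose $U$ on which $\alpha=0$. There $v_g=du_g$ and $\Delta u_g=0$, so $v_g$ is bounded by Proposition \ref{prop_bound}.
\end{proof}

\subsection{Regularity of the leading coefficient}\label{sec_B}
From now on $n=3$. As the fixed set of an isometry, $L$ is a union of closed geodesics. We use Fermi coordinates defined locally by arclength $t$ and a parallel normal frame. In these coordinates $g$ is Euclidean up to $O(r^2)$. If $\Delta_0$ is the Euclidean Laplacian, then
\begin{equation}\label{eq_fermi}
\Delta=\Delta_0+O(r^2)\pa^2+O(r)\pa,
\end{equation}
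with smooth coefficients. Changing the frame or the branch of $z^{1/2}$ multiplies $z^{3/2}$ by a constant of modulus one. So $h(r,\cdot)$ in \eqref{eq_B} is a section of the Hermitian line bundle $N^{-3/2}$ over $L$.

\begin{proposition}\label{prop_B}
If $[u]_U<\infty$, then $h$ is $C^1$ up to $r=0$, and $\|h\|_{C^1}\le C_U[u]_U$ near $r=0$. In particular, $B(u):=h(0,\cdot)$ is a $C^1$ section that depends linearly on $u$.
\end{proposition}

\begin{proof}
Assume $[u]_U=1$. By Proposition \ref{prop_bound} and \eqref{eq_fermi}, both $u$ and $\Delta_0u$ are $O(r)$. Hence $h=O(r^{-1/2})$, and separation of variables gives
\[
\pa_r^2h+\frac4r\pa_rh+\pa_t^2h=-\frac1\pi\int_0^{2\pi}(\Delta_0u)\,z^{-3/2}\,d\theta=O(r^{-1/2}).
\]
Up to sign, the left side is the Laplacian of $h(|x|,t)$ as a function of $(x,t)\in\RR^5\times\RR$. The equation holds across $x=0$ in the sense of distributions, since cutting off a test function at $|x|\sim\ep$ produces an error $O(\ep^{-1/2}\ep^{-2}\ep^5)$. As $|x|^{-1/2}\in L^8_{\mathrm{loc}}(\RR^6)$, the interior estimate bounds $h$ in $W^{2,8}_{\mathrm{loc}}(\RR^6)$, and this space embeds in $C^1$.
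\end{proof}

We write $B_g=B(u_g)$, and $h_g$ for the corresponding function $h$.

\begin{corollary}\label{cor_open}
The set of metrics for which $B_g$ has no zeros is open.
\end{corollary}

\begin{proof}
Let $g'\to g$. The form $a=v_{g'}-v_g\in dH$ is $L^2$ orthogonal to $v_g$ for $g$ and to $v_{g'}$ for $g'$. Therefore
\[
\|a\|_{g'}^2=\lan v_g,a\ran_g-\lan v_g,a\ran_{g'}=o(1)\|a\|_{g'},
\]
so $u_{g'}\to u_g$ in $H$. By the gradient bound in Proposition \ref{prop_bound}, the convergence is uniform near $L$. The Fermi coordinates also converge, so $|h_{g'}(r,\cdot)|\to|h_g(r,\cdot)|$ uniformly on $L$ for each small $r>0$. By Proposition \ref{prop_B}, $|h_{g'}(r,\cdot)-B_{g'}|\le Cr$ with $C$ independent of $g'$. Hence $|B_{g'}|\to|B_g|$ uniformly.
\end{proof}

\subsection{Perturbation by an explicit family of metrics}
Fix $g$, write $v=v_g$, and let $\Omega\subset M\setminus L$ be the open set where $v\ne0$.

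The set $\Omega$ has full measure. Indeed, apply Aronszajn's theorem to local primitives of $v$. It shows that the closed subset of $Y$ where $v$ vanishes to infinite order is also open. As $\chi\neq0$, this subset is empty. So at each zero of $v$, some derivative of a component of $v$ (possibly of order zero) vanishes and has nonzero gradient. The zeros therefore lie in countably many hypersurfaces.

\begin{lemma}\label{lem_approx}
Every smooth section $c$ of $N^{-3/2}$ is a uniform limit of sections $B(w)$, where $w\in H$ solves $\Delta w=d^*X$ for a smooth symmetric 1-form $X$ with compact support in $\Omega$.
\end{lemma}

\begin{proof}
We start from the model solution and cut off its source, first near $L$ and then near the zeros of $v$. For a fixed small $\delta$, let $w_0=\eta(r/\delta)\Re(cz^{3/2})\in H$. Then $B(w_0)=c$. By \eqref{eq_fermi}, $\Delta w_0=O(r^{3/2})$ and $d\Delta w_0=O(r^{1/2})$. Solve
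\[
\Delta w'=\big(1-\eta(r/\ep)\big)\Delta w_0,\qquad w'\in H.
\]
By \eqref{eq_solve}, $[w_0-w']_M=O(\ep^{1/2})$. By Proposition \ref{prop_B}, we can fix $\ep$ so that $B(w')$ is as close to $c$ as we like.

The function $\Delta w'$ is odd and compactly supported on the connected oriented manifold $Y$. Its integral is zero, so $\Delta w'=d^*X'$ for a smooth compactly supported 1-form $X'$. By averaging we take $X'$ symmetric. For $\kappa>0$, put
\[
X=\big(1-\eta(|v|^2/\kappa)\big)X',
\]
which has compact support in $\Omega$, and let $w\in H$ solve $\Delta w=d^*X$. Let $U$ be a neighborhood of $L$ that misses the support of $X'$. Then $w-w'$ is harmonic on $U\setminus L$, so \eqref{eq_solve} gives
\[
[w-w']_U\le\|X-X'\|_{L^2}.
\]
This tends to zero with $\kappa$, because $\Omega$ has full measure. By Proposition \ref{prop_B}, $B(w)\to B(w')$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (ii)]
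By Corollary \ref{cor_open}, it suffices to approximate $g$ by metrics whose coefficient has no zeros.

A complex line bundle over a union of circles is trivial, so $N^{-3/2}$ has a smooth section $c$ without zeros. Applying Lemma \ref{lem_approx} to $c$ and $ic$, we get pairs $(w_1,X_1)$ and $(w_2,X_2)$ such that $B(w_1),B(w_2)$ form a real basis of every fiber. For $s\in\RR^2$, set
\[
v_s=v+s_1dw_1+s_2dw_2,\qquad y_s=v_s-s_1X_1-s_2X_2 .
\]
Then $dv_s=0$ and $d\star_gy_s=0$. The two forms agree outside a fixed compact set $S\subset\Omega$, and both tend smoothly to $v\ne0$ near $S$ as $s\to0$. For small $s$, define a self-adjoint endomorphism of $T^*M$ by
\[
K_s=\Id+\frac{y_s\otimes y_s}{\lan y_s,v_s\ran}-\frac{v_s\otimes v_s}{|v_s|^2}
\]
near $S$, and by $K_s=\Id$ off $S$. (This is the BFGS formula of numerical optimization \cite[Chapter 6]{NW}.) The two definitions agree on the overlap. The formula is unchanged when $v_s$ and $y_s$ both change sign, so $K_s$ is a smooth $\tau$-invariant tensor on $M$. Moreover $K_sv_s=y_s$, and $K_s\to\Id$ smoothly as $s\to0$.

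Identifying $TM$ with $T^*M$ by $g$, we define invariant metrics
\[
g_s=(\det K_s)\,g(K_s^{-1}\cdot,\cdot),
\]
which tend smoothly to $g$. In an oriented $g$-orthonormal coframe $e_1,e_2,e_3$ with $K_se_i=k_ie_i$, we have $g_s=k_2k_3e_1^2+k_3k_1e_2^2+k_1k_2e_3^2$. Thus $\star_{g_s}e_i=k_i\star_ge_i$, and so
\[
\star_{g_s}v_s=\star_gK_sv_s=\star_gy_s .
\]
Hence $v_s\in\alpha+dH$ is harmonic for $g_s$, that is, $v_s=v_{g_s}$. Since $g_s=g$ near $L$,
\[
B_{g_s}=B_g+s_1B(w_1)+s_2B(w_2).
\]
Write $-B_g=\gamma_1B(w_1)+\gamma_2B(w_2)$. The map $\gamma=(\gamma_1,\gamma_2):L\to\RR^2$ is $C^1$ by Proposition \ref{prop_B}, and $B_{g_s}$ has a zero exactly when $s\in\gamma(L)$. A $C^1$ curve in the plane has measure zero, so there are arbitrarily small $s$ for which $v_{g_s}$ is nondegenerate.
\end{proof}

\section{Examples from cyclic branched coverings}

We finish by recalling from \cite{He} how Theorem \ref{thm_main} applies to links. Let $M_k$ be the $k$-fold cyclic covering of $S^3$ branched over an oriented link with Alexander polynomial $P$. Let $T$ generate the deck group of $M_6$, and put $\sigma=T^3$ and $\ttau=T^2$. Then $M_3=M_6/\sigma$, and $H^1(M_2;\RR)$ is the $\ttau$-invariant part of $H^1(M_6;\RR)$. The involution $\sigma$ acts on this part by $-1$, because a class fixed by both maps comes from $S^3$. So each nonzero $\chi\in H^1(M_2;\RR)$ gives a $\ZH$ symmetric triple $(M_6,M_3,\chi)$.

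The order of $H_1(M_k;\mathbb{Z})$ is $\prod_{j=1}^{k-1}|P(e^{2\pi ij/k})|$, where the value zero means that the group is infinite \cite[Chapter 9]{Lickorish}. This gives the applications stated in \cite{He}.

\begin{corollary}
If $P(-1)=0$, then $M_3$ carries a nondegenerate $\ZT$ harmonic 1-form for a generic invariant metric. Infinitely many rational homology 3-spheres arise in this way.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm_main}, as $b_1(M_2)>0$. For the second, take the $(m,m)$ torus link, for which $P(x)=(x-1)(x^m-1)^{m-2}$. If $m\ge4$ is even and prime to $3$, then $P(-1)=0$ and $|H_1(M_3;\mathbb{Z})|=3^{m-1}$.
\end{proof}

These manifolds are Seifert fibered; see \cite{HeParker} for a different construction on such spaces.

\end{document}
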